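\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newproof{pf}{Proof}
\newproof{pfv}{Proof of Theorem \ref{thm:virtual}}
\newproof{pfm}{Proof of Theorem \ref{thm:main}}

\begin{document}

\begin{frontmatter}

\title{Near-cloak by FSH Lining: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Sun proved that a regularized acoustic cloak, lined with a lossy layer
of high density, changes the Neumann-to-Dirichlet map by $O(\rho^N)$ whatever
medium it hides. Here $\rho$ is the regularization parameter and $N\geq2$ is the
dimension. We give a short proof of this theorem from the weak form of the
Helmholtz equation. It consists of a cutoff in the lining, one energy identity,
and duality with the free problem. No layer potentials, Green's functions or
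special functions are used. The same identity gives a lower bound of order
$\rho^N$ for every admissible shape and every cloaked medium.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The purpose of a cloak is to make a region, with whatever it contains, look like
empty space to an outside observer. The constructions of Greenleaf, Lassas and
Uhlmann \cite{GLU}, Pendry, Schurig and Smith \cite{PSS}, and Leonhardt
\cite{Leo} exploit the behavior of the governing equations under a change of
variables. Opening a point into a cavity leads to singular materials. Kohn,
Shen, Vogelius and Weinstein \cite{KSVW} therefore proposed to open a region of
small size $\rho$ instead, and to measure how visible the resulting device is as
$\rho\to0$.

For the Helmholtz equation, the contents of such a near-cloak can resonate.
Kohn, Onofrei, Vogelius and Weinstein \cite{KOVW} suppressed the resonances with
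a strongly absorbing lining. They obtained the rates $|\ln\rho|^{-1}$ in two
dimensions and $\rho$ in three; see also \cite{Ng} for the problem in the whole
space. Li, Liu and Sun \cite{LLS} introduced a lining of high density and
moderate absorption, the FSH (finite sound-hard) lining, and found the better
rate $\rho^N$ for spherical devices with uniform contents. Liu and Sun \cite{LS}
then established this rate for general shapes and arbitrary contents. Their
theorem is the subject of this paper.

The proof in \cite{LS} first bounds the flux leaving the lining in a rescaled
$H^{-3/2}$ norm. It then carries this bound to the outer boundary through three
auxiliary problems for a small hole, each analyzed by boundary integral
equations and expansions of their kernels. Liu's extension to far-field data and
variable linings \cite{Liu} relies on the same small-hole estimates, and Deng,
Liu and Uhlmann \cite{DLU} also use layer potentials in their work on curves and
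screens. Li, Liu, Rondi and Uhlmann \cite{LLRU} treat very general linings by a
variational argument based on Mosco convergence, which gives convergence without
a rate.

We obtain the full rate without solving any auxiliary problem in a perforated
domain. The lining has thickness of order $\rho$ and leading coefficient at most
of order $\rho^2$, so a function can be cut off across it at bounded cost. This
removes the contents from the flux. An energy identity then bounds the error by
$\rho^{N/2}$, the square root of the volume of the inclusion, and duality
supplies a second factor $\rho^{N/2}$.

The individual tools are known. The use of absorption to control the field in
the lining comes from \cite{KOVW,LS}. The cutoff estimate is Caccioppoli's, and
its use here is close in spirit to the variational treatment in \cite{LLRU}. The
scale-invariant extension into a small hole is standard in the theory of
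perforated domains; see \cite{RT}. Energy and duality estimates for small
conductivity inclusions appear in \cite{CV,NV}, and absorbing the $L^2$ term by
Aubin--Nitsche duality is the argument of Schatz \cite{Sch}. What we add is a way
of combining them that replaces the small-hole analysis of \cite{LS}.

Section~\ref{sec:2} recalls the device and states the theorem.
Section~\ref{sec:3} proves it, using two elementary estimates that are derived
in Section~\ref{sec:4}. Section~\ref{sec:5}, which is not needed for the main
theorem, shows that the rate is sharp. Section~\ref{sec:6} contains some closing
remarks.

\section{The near-cloak and its FSH lining}\label{sec:2}

Let $N\geq2$ and $\omega>0$. Let $\Omega\subset\mathbb{R}^N$ be a bounded
connected smooth domain, and let $D\Subset\Omega$ be a convex smooth domain
containing the origin. We write $D_t=tD$. A medium $(\sigma,q)$ is called
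\emph{regular} if $\sigma$ is a bounded, measurable, real symmetric and
uniformly positive definite matrix function, and $q$ is bounded and measurable
with $\Im q\geq0$.

Given $\psi\in H^{-1/2}(\partial\Omega)$, we say that $u\in H^1(\Omega)$ solves
\[
\nabla\cdot(\sigma\nabla u)+\omega^2qu=0\ \text{ in }\Omega,\qquad
\nu\cdot\sigma\nabla u=\psi\ \text{ on }\partial\Omega,
\]
if
\begin{equation}\label{eq:weak}
\int_\Omega(\sigma\nabla u\cdot\nabla\phi-\omega^2qu\phi)\,dx
=\langle\psi,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Functions are complex valued, and all products and pairings are bilinear, so
that conjugates are always written out. If for every $\psi$ a solution exists
and its trace is unique, the Neumann-to-Dirichlet (NtD) map is defined by
$\Lambda_{\sigma,q}\psi=u|_{\partial\Omega}$. We denote by $u_0$ and $\Lambda_0$
the solution and the NtD map for the free medium $(I,1)$.

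A bi-Lipschitz, orientation-preserving map $F$ pushes a medium forward to
\[
F_*(\sigma,q)=\left(\frac{DF\,\sigma\,DF^T}{\det DF},\ \frac{q}{\det DF}\right)
\circ F^{-1}.
\]
As in \cite{LS}, let $F:\overline\Omega\to\overline\Omega$ be such a map, equal
to the identity on $\partial\Omega$ and to $x/\rho$ on $D_\rho$. Fix
$\alpha,\beta,\gamma>0$ and $\delta\geq0$. The cloaking device is
\begin{equation}\label{eq:device}
(\sigma,q)=\begin{cases}
F_*(I,1)&\text{in }\Omega\setminus\overline D,\\
F_*(\gamma\rho^{2+\delta}I,\ \alpha+i\beta)
  &\text{in }D\setminus\overline{D_{1/2}},\\
(\sigma_a',q_a')&\text{in }D_{1/2}.
\end{cases}
\end{equation}
The middle layer is the FSH lining. The cloaked medium $(\sigma_a',q_a')$ is any
regular medium, and it may depend on $\rho$.

\begin{thm}[Liu--Sun \cite{LS}]\label{thm:main}
Assume that $-\omega^2$ is not a Neumann eigenvalue of the Laplacian in
$\Omega$. There are $\rho_0,C>0$, depending only on
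$\omega,\alpha,\beta,\gamma,D$ and $\Omega$, such that for $0<\rho<\rho_0$ the
NtD map of \eqref{eq:device} is well defined and
\[
\|\Lambda_{\sigma,q}-\Lambda_0\|_{\mathcal{L}(H^{-1/2}(\partial\Omega),
H^{1/2}(\partial\Omega))}\leq C\rho^N .
\]
In particular, $\rho_0$ and $C$ do not depend on $\delta$ or on the cloaked
medium.
\end{thm}

The eigenvalue assumption is in force from now on, and $0<\rho<1/2$. The letter
$C$ denotes constants that depend only on $\omega,\alpha,\beta,\gamma,D$ and
$\Omega$. We abbreviate $\|\psi\|_{H^{-1/2}(\partial\Omega)}$ to $\|\psi\|$.

\section{Proof of the main result}\label{sec:3}

Put
\[
E=\Omega\setminus\overline{D_\rho},\qquad
L=D_\rho\setminus\overline{D_{\rho/2}},\qquad s=\gamma\rho^{2+\delta}.
\]
Changing variables by $F$ in \eqref{eq:weak} leaves boundary values unchanged
and replaces \eqref{eq:device} by
\begin{equation}\label{eq:virtual}
(\sigma_\rho,q_\rho)=\begin{cases}
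(I,1)&\text{in }E,\\
(sI,\ \alpha+i\beta)&\text{in }L,\\
\text{a regular medium}&\text{in }D_{\rho/2}.
\end{cases}
\end{equation}
The main point is thus the following a priori estimate.

\begin{thm}\label{thm:virtual}
There is $\rho_0>0$, with the same dependence as $C$, such that for
$\rho<\rho_0$ every solution $u$ of \eqref{eq:weak} for the medium
\eqref{eq:virtual} satisfies
\[
\|u-u_0\|_{H^{1/2}(\partial\Omega)}\leq C\rho^N\|\psi\| .
\]
\end{thm}

Fix such a solution $u$. For an open set $G\subset\Omega$ and
$v,\phi\in H^1(\Omega)$, let
\[
b_G(v,\phi)=\int_G(\nabla v\cdot\nabla\phi-\omega^2v\phi)\,dx,\qquad
T(\phi)=\int_{D_\rho}(\sigma_\rho\nabla u\cdot\nabla\phi
-\omega^2q_\rho u\phi)\,dx .
\]
The equations for $u$ and $u_0$ read
\begin{equation}\label{eq:both}
b_E(u,\phi)+T(\phi)=\langle\psi,\phi\rangle=b_\Omega(u_0,\phi)
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The first equality shows that \emph{$T(\phi)$ depends only on $\phi|_E$}. It is
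the flux of $u$ through $\partial D_\rho$, tested against $\phi$.

Choose a smooth function $0\leq\chi_1\leq1$ that vanishes on $D_{1/2}$ and
equals $1$ outside $D$, and set $\chi(x)=\chi_1(x/\rho)$. The high density of
the lining enters only through the inequalities
\begin{equation}\label{eq:cheap}
s\leq\gamma\rho^2,\qquad s|\nabla\chi|^2\leq C .
\end{equation}
We measure the field in the lining by
\[
m=\left(\int_L\big(s\chi^2|\nabla u|^2+|u|^2\big)\,dx\right)^{1/2}.
\]

\begin{lem}\label{lem:lining}
There is $K>0$, with the same dependence as $C$, such that
\begin{align}
|T(\phi)|&\leq Cm\big(\|\phi\|_{L^2(D_\rho)}
 +\rho\|\nabla\phi\|_{L^2(D_\rho)}\big)
 \quad\text{for all }\phi\in H^1(\Omega),\label{eq:flux}\\
m^2&\leq2\,\Re T(\bar u)-K\,\Im T(\bar u).\label{eq:sector}
\end{align}
\end{lem}

\begin{pf}
Since $\chi^2\phi$ equals $\phi$ in $E$ and vanishes in $D_{\rho/2}$,
\[
T(\phi)=T(\chi^2\phi)=\int_L\Big(s\chi\nabla u\cdot
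(\chi\nabla\phi+2\phi\nabla\chi)-\omega^2(\alpha+i\beta)\chi^2u\phi\Big)\,dx .
\]
The Cauchy--Schwarz inequality and \eqref{eq:cheap} give \eqref{eq:flux}. Now
take $\phi=\bar u$ in this formula. From
$2s\chi|u||\nabla u||\nabla\chi|\leq\frac12s\chi^2|\nabla u|^2
+2s|\nabla\chi|^2|u|^2$ and \eqref{eq:cheap} we get
\[
2\,\Re T(\bar u)\geq m^2-C_1\int_L|u|^2\,dx
\]
for a constant $C_1>0$. On the other hand, the definition of $T$ gives
\[
-\Im T(\bar u)=\omega^2\int_{D_\rho}(\Im q_\rho)|u|^2\,dx
\geq\omega^2\beta\int_L|u|^2\,dx .
\]
Hence \eqref{eq:sector} holds with $K=C_1/(\omega^2\beta)$.\qed
\end{pf}

\begin{pfv}
Lemmas~\ref{lem:ext} and \ref{lem:dual} below, which do not involve the
inclusion's coefficients, provide $w\in H^1(\Omega)$ with
\begin{equation}\label{eq:w}
w=u-u_0\ \text{ in }E,\qquad
\|\nabla w\|_{L^2(\Omega)}\leq C\|\nabla w\|_{L^2(E)},
\end{equation}
and the bound
\begin{equation}\label{eq:u0}
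\|u_0\|_{H^1(D_\rho)}\leq C\rho^{N/2}\|\psi\| .
\end{equation}
In terms of $w$, equation \eqref{eq:both} becomes
\begin{equation}\label{eq:error}
b_E(w,\phi)=b_{D_\rho}(u_0,\phi)-T(\phi)
\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
We shall estimate the finite quantity
\[
M=\|w\|_{H^1(\Omega)}+m+\rho^{N/2}\|\psi\| .
\]

First add $b_{D_\rho}(w,\phi)$ to both sides of \eqref{eq:error}. By
\eqref{eq:flux} and \eqref{eq:u0},
\[
|b_\Omega(w,\phi)|=|b_{D_\rho}(w+u_0,\phi)-T(\phi)|
\leq CM\|\phi\|_{H^1(D_\rho)} .
\]
The duality estimate in Lemma~\ref{lem:dual} turns this into
\begin{equation}\label{eq:gain}
\|w\|_{H^{1/2}(\partial\Omega)}\leq C\rho^{N/2}M,\qquad
\|w\|_{L^2(\Omega)}\leq C\rho^{1/2}M .
\end{equation}

Next take $\phi=\bar w$ in \eqref{eq:error}. As $T$ sees only the values in $E$,
we have $T(\bar w)=T(\bar u)-T(\bar u_0)$. This gives the energy identity
\begin{equation}\label{eq:energy}
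b_E(w,\bar w)+T(\bar u)=b_{D_\rho}(u_0,\bar w)+T(\bar u_0).
\end{equation}
By \eqref{eq:flux} and \eqref{eq:u0}, the right side has modulus at most
$C\rho^{N/2}\|\psi\|M$. Apply $2\Re-K\Im$ to \eqref{eq:energy}. Since
$b_E(w,\bar w)$ is real, \eqref{eq:sector} yields
\[
2\|\nabla w\|_{L^2(E)}^2+m^2
\leq2\omega^2\|w\|_{L^2(E)}^2+C\rho^{N/2}\|\psi\|M .
\]
Using \eqref{eq:w}, the inequality $\rho^{N/2}\|\psi\|\leq M$, and then
\eqref{eq:gain}, we find
\[
M^2\leq C\big(\|w\|_{L^2(\Omega)}^2+\rho^{N/2}\|\psi\|M\big)
\leq C_2\big(\rho M^2+\rho^{N/2}\|\psi\|M\big).
\]
For $\rho<\rho_0:=\min\{1/2,1/(2C_2)\}$ it follows that
\begin{equation}\label{eq:M}
M\leq C\rho^{N/2}\|\psi\| .
\end{equation}
Inserting this in the first inequality of \eqref{eq:gain} proves the theorem,
because $w=u-u_0$ on $\partial\Omega$.\qed
\end{pfv}

\begin{pfm}
Only the existence of the NtD map is left to check. Let $\rho<\rho_0$. For the
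medium \eqref{eq:virtual}, the left side of \eqref{eq:weak} defines an operator
from $H^1(\Omega)$ to its dual. This operator is Fredholm, being a compact
perturbation of a coercive one. The bilinear form is symmetric, so the range is
the annihilator of the kernel. By Theorem~\ref{thm:virtual} with $\psi=0$, every
element of the kernel has zero trace on $\partial\Omega$. Thus each functional
$\langle\psi,\cdot\rangle$ lies in the range, and any two solutions with the
same $\psi$ have the same trace.\qed
\end{pfm}

\section{Two estimates on small inclusions}\label{sec:4}

Both estimates follow from textbook facts: the Sobolev extension and embedding
theorems, Poincar\'e's inequality, and interior elliptic regularity (see
\cite{Eva,McL}).

\begin{lem}\label{lem:ext}
For every $v\in H^1(\Omega)$ there is $w\in H^1(\Omega)$ such that $w=v$ in $E$
and $\|\nabla w\|_{L^2(\Omega)}\leq C\|\nabla v\|_{L^2(E)}$.
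\end{lem}

\begin{pf}
The shell $S=D_2\setminus\overline D$ is a connected Lipschitz domain, since $D$
is convex and $N\geq2$. Let $P:H^1(S)\to H^1(D_2)$ be a bounded extension
operator. Put $h(x)=v(\rho x)$ on $S$, and let $h_S$ be its mean value. Then
$\tilde h=h_S+P(h-h_S)$ extends $h$, and Poincar\'e's inequality gives
\[
\|\nabla\tilde h\|_{L^2(D_2)}\leq C\|\nabla h\|_{L^2(S)} .
\]
Both sides scale in the same way under dilation. We may therefore take
$w(x)=\tilde h(x/\rho)$ in $D_{2\rho}$ and $w=v$ elsewhere.\qed
\end{pf}

\begin{lem}\label{lem:dual}
The free solution satisfies $\|u_0\|_{H^1(D_\rho)}\leq C\rho^{N/2}\|\psi\|$.
Moreover, if $w\in H^1(\Omega)$ and $A\geq0$ are such that
\[
|b_\Omega(w,\phi)|\leq A\|\phi\|_{H^1(D_\rho)}
\qquad\text{for all }\phi\in H^1(\Omega),
\]
then $\|w\|_{H^{1/2}(\partial\Omega)}\leq C\rho^{N/2}A$ and
$\|w\|_{L^2(\Omega)}\leq C\rho^{1/2}A$.
\end{lem}

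\begin{pf}
By the eigenvalue assumption and the Fredholm alternative, every bounded linear
functional $\ell$ on $H^1(\Omega)$ equals $b_\Omega(z,\cdot)$ for a unique
$z\in H^1(\Omega)$, and $\|z\|_{H^1(\Omega)}\leq C\|\ell\|$. Since $b_\Omega$ is
symmetric, the hypothesis on $w$ gives
\begin{equation}\label{eq:pair}
|\ell(w)|\leq A\|z\|_{H^1(D_\rho)} .
\end{equation}

Take $\ell=\langle g,\cdot\rangle$ with $g\in H^{-1/2}(\partial\Omega)$. Then
$(\Delta+\omega^2)z=0$ in $\Omega$, so interior regularity bounds
$\|z\|_{W^{1,\infty}(D)}$ by $C\|g\|$. As $|D_\rho|=\rho^N|D|$, we obtain
\[
\|z\|_{H^1(D_\rho)}\leq C\rho^{N/2}\|g\| .
\]
For $g=\psi$ this is the bound on $u_0$. Inserting it in \eqref{eq:pair} and
taking the supremum over $\|g\|\leq1$ gives the bound on the trace of $w$.

Now take $\ell(\phi)=\int_\Omega\bar w\phi\,dx$. Then
$-(\Delta+\omega^2)z=\bar w$, and interior regularity bounds $\|z\|_{H^2(D)}$ by
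$C\|w\|_{L^2(\Omega)}$. With $p=2N/(N-1)$, H\"older's inequality and the
embedding $H^2(D)\subset W^{1,p}(D)$ give
\[
\|z\|_{H^1(D_\rho)}\leq C|D_\rho|^{1/(2N)}\|z\|_{W^{1,p}(D)}
\leq C\rho^{1/2}\|w\|_{L^2(\Omega)} .
\]
Since $\ell(w)=\|w\|_{L^2(\Omega)}^2$, the last claim follows from
\eqref{eq:pair}.\qed
\end{pf}

\section{Sharpness of the estimate in general geometry}\label{sec:5}

In \cite{LS}, the rate is shown to be optimal for spherical devices with uniform
contents, by means of Bessel series. The energy identity removes both
restrictions.

\begin{thm}\label{thm:sharp}
There are $c,\rho_1>0$, depending only on $\omega,\alpha,\beta,\gamma,D$ and
$\Omega$, such that for $\rho<\rho_1$ and every regular cloaked medium,
\[
\|\Lambda_{\sigma,q}-\Lambda_0\|_{\mathcal{L}(H^{-1/2}(\partial\Omega),
H^{1/2}(\partial\Omega))}\geq c\rho^N .
\]
\end{thm}

\begin{pf}
Let $\rho<\rho_0$, $u_0=\sin(\omega x_1)$ and $\psi=\partial u_0/\partial\nu$.
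Both functions are real, and $\|\psi\|\leq C$. We keep the notation of
Section~\ref{sec:3}. By \eqref{eq:both}, and \eqref{eq:error} with $\phi=u_0$,
\[
\langle\psi,w\rangle=b_E(w,u_0)+b_{D_\rho}(u_0,w)
=b_{D_\rho}(u_0,u_0)-T(u_0)+b_{D_\rho}(u_0,w).
\]
Take complex conjugates and eliminate $b_{D_\rho}(u_0,\bar w)$ by
\eqref{eq:energy}. The result is
\begin{equation}\label{eq:lower}
\langle\psi,\bar w\rangle
=b_{D_\rho}(u_0,u_0)+b_E(w,\bar w)-2\,\Re T(u_0)+T(\bar u).
\end{equation}
The first three terms on the right are real, and they satisfy
\begin{gather*}
b_{D_\rho}(u_0,u_0)=\omega^2\int_{D_\rho}\cos(2\omega x_1)\,dx
\geq\omega^2|D|\rho^N-C\rho^{N+2},\\
b_E(w,\bar w)\geq-\omega^2\|w\|_{L^2(\Omega)}^2\geq-C\rho^{N+1},\qquad
|T(u_0)|\leq C\rho^{N+1}.
\end{gather*}
The second bound comes from \eqref{eq:gain} and \eqref{eq:M}. The third comes
from \eqref{eq:flux} and \eqref{eq:M}, since $|u_0|+\rho|\nabla u_0|\leq C\rho$
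in $D_\rho$. Applying $2\Re-K\Im$ to \eqref{eq:lower} and using
\eqref{eq:sector}, we conclude that
\[
(2+K)\,|\langle\psi,\bar w\rangle|\geq2\omega^2|D|\rho^N-C\rho^{N+1}.
\]
The left side is at most $C\|\Lambda_{\sigma,q}-\Lambda_0\|$, because
$w|_{\partial\Omega}=(\Lambda_{\sigma,q}-\Lambda_0)\psi$. The claim follows for
small $\rho$.\qed
\end{pf}

\section{Discussion}\label{sec:6}

The proof separates the two roles of the lining. High density makes the cutoff
affordable, through \eqref{eq:cheap}, and absorption controls the $L^2$ term
that the cutoff leaves behind. The contents enter the estimates only through the
sign of $\Im T(\bar u)$. This explains why the constants do not depend on them,
and why no unique continuation is needed in the cloaked region.

No coefficient is differentiated in Lemma~\ref{lem:lining}. Consequently the
theorems hold for any regular lining $(\sigma_l,q_l)$ in $L$ with
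\[
\sigma_l\leq\gamma\rho^2I,\qquad |\Re q_l|\leq\alpha,\qquad
\beta\leq\Im q_l\leq\beta',
\]
the constants now depending on $\beta'$ as well. One only has to replace
$s|\nabla u|^2$ by $|\sigma_l^{1/2}\nabla u|^2$ and $s|\nabla\chi|^2$ by
$|\sigma_l^{1/2}\nabla\chi|^2$. For far-field data, a class of variable linings
with $C^2$ density was treated in \cite{Liu}. Finally, a sound-hard obstacle
$D_\rho$ corresponds to $T=0$ and $m=0$ in Section~\ref{sec:3}. The estimate for
the FSH lining and the estimate for the sound-hard lining that it imitates
therefore have the same proof.

\begin{thebibliography}{99}

\bibitem{CV} Y. Capdeboscq, M.S. Vogelius, A general representation formula for
boundary voltage perturbations caused by internal conductivity inhomogeneities
of low volume fraction, M2AN Math. Model. Numer. Anal. 37 (2003) 159--173.

\bibitem{DLU} Y. Deng, H. Liu, G. Uhlmann, On regularized full- and
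partial-cloaks in acoustic scattering, Comm. Partial Differential Equations 42
(2017) 821--851; arXiv:1502.01174.

\bibitem{Eva} L.C. Evans, Partial Differential Equations, second ed., American
Mathematical Society, Providence, 2010.

\bibitem{GLU} A. Greenleaf, M. Lassas, G. Uhlmann, On nonuniqueness for
Calder\'on's inverse problem, Math. Res. Lett. 10 (2003) 685--693.

\bibitem{KOVW} R.V. Kohn, D. Onofrei, M.S. Vogelius, M.I. Weinstein, Cloaking
via change of variables for the Helmholtz equation, Comm. Pure Appl. Math. 63
(2010) 973--1016.

\bibitem{KSVW} R.V. Kohn, H. Shen, M.S. Vogelius, M.I. Weinstein, Cloaking via
change of variables in electric impedance tomography, Inverse Problems 24 (2008)
015016.

\bibitem{Leo} U. Leonhardt, Optical conformal mapping, Science 312 (2006)
1777--1780.

\bibitem{LLRU} J. Li, H. Liu, L. Rondi, G. Uhlmann, Regularized
transformation-optics cloaking for the Helmholtz equation: from partial cloak to
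full cloak, Comm. Math. Phys. 335 (2015) 671--712; arXiv:1301.7013.

\bibitem{LLS} J. Li, H. Liu, H. Sun, Enhanced approximate cloaking by SH and FSH
lining, Inverse Problems 28 (2012) 075011; arXiv:1108.6255.

\bibitem{Liu} H. Liu, On near-cloak in acoustic scattering, J. Differential
Equations 254 (2013) 1230--1246; arXiv:1202.2802.

\bibitem{LS} H. Liu, H. Sun, Enhanced near-cloak by FSH lining, J. Math. Pures
Appl. 99 (2013) 17--42; arXiv:1110.0752.

\bibitem{McL} W. McLean, Strongly Elliptic Systems and Boundary Integral
Equations, Cambridge University Press, Cambridge, 2000.

\bibitem{Ng} H.-M. Nguyen, Cloaking via change of variables for the Helmholtz
equation in the whole space, Comm. Pure Appl. Math. 63 (2010) 1505--1524.

\bibitem{NV} H.-M. Nguyen, M.S. Vogelius, A representation formula for the
voltage perturbations caused by diametrically small conductivity
inhomogeneities. Proof of uniform validity, Ann. Inst. H. Poincar\'e Anal. Non
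Lin\'eaire 26 (2009) 2283--2315.

\bibitem{PSS} J.B. Pendry, D. Schurig, D.R. Smith, Controlling electromagnetic
fields, Science 312 (2006) 1780--1782.

\bibitem{RT} J. Rauch, M. Taylor, Potential and scattering theory on wildly
perturbed domains, J. Funct. Anal. 18 (1975) 27--59.

\bibitem{Sch} A.H. Schatz, An observation concerning Ritz--Galerkin methods with
indefinite bilinear forms, Math. Comp. 28 (1974) 959--962.

\end{thebibliography}

\end{document}
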